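\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\Amap}{\mathsf{A}}
\newcommand{\epslin}{\epsilon_{L}}
\newcommand{\scp}[2]{\langle #1,\,#2\rangle}
\newcommand{\nrm}[2]{\|#1\|_{L_{#2}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Quantized embeddings from the restricted isometry property:\\
a short proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacques and Cambareri showed that a matrix with the restricted isometry
property (RIP), followed by a dithered uniform quantizer, preserves the
pairwise distances of a low-complexity set up to controlled multiplicative
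and additive distortions. We give a short proof of their three embedding
results, under the same hypotheses and with explicit constants. Because the
quantizer is non-decreasing, the error it makes on a distance is the
quantization noise at the larger input minus the noise at the smaller one.
For the same reason, this noise is controlled over a whole neighborhood by its
values at two fixed points. Hoeffding's inequality and a union bound then give
the $\ell_1$-embedding, with no softened distance and no count of the
measurements lying near a threshold. The $\ell_2$-embedding and the
bi-dithered embedding follow from the same linear estimate.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Random linear maps reduce the dimension of a set of vectors while nearly
preserving its geometry, and many of them can be applied in log-linear
time~\cite{FR}. Their output must be quantized before it is stored or
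transmitted, so one wants to know how much of the geometry survives
quantization. This question has been studied for the sign quantizer
\cite{PV,DS,DMS} and for the uniform scalar quantizer preceded by a random
shift, or \emph{dither} \cite{J15,J17}.

For the second quantizer, Jacques and Cambareri~\cite{JC} gave an answer that
needs nothing from the matrix beyond the restricted isometry property (RIP).
Their main result turns any RIP embedding into $\ell_1$ into a quantized
embedding whose additive distortion is an arbitrarily small fraction of the
quantizer resolution. Two companion results treat RIP embeddings into
$\ell_2$, with one or two dithers per measurement.

The difficulty is that the quantizer is discontinuous, so an estimate on a
finite net does not automatically extend to the whole set. In~\cite{JC},
following \cite{PV,J17}, each of the three quantized distances is replaced by
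a family of \emph{softened} distances, whose continuity, bias and
concentration are then estimated. Later works on related problems
\cite{XJ,DS,DMS} take a more direct route. They prove concentration on the net,
and use a second probabilistic estimate to show that few measurements of a net
point fall near a discontinuity.

We show that both devices can be avoided. Let $\cl Q$ be the quantizer and
$\psi(t):=\cl Q(t)-t$ its noise. Since $\cl Q$ is non-decreasing,
\begin{align}
\label{eq:identity}
|\cl Q(a)-\cl Q(a')|-|a-a'|&=\psi(\max(a,a'))-\psi(\min(a,a')),\\
\label{eq:shift}
\psi(v-\epsilon)-2\epsilon\ \leq\ \psi(u)&\leq \psi(v+\epsilon)+2\epsilon
\qquad\text{if } |u-v|\leq\epsilon.
\end{align}
The first relation makes the distortion of an $\ell_1$-distance \emph{linear}
in the noise. The second bounds the noise at an arbitrary point by the noise at
two shifts of a net point, where the dither makes it a bounded, centered random
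variable. Thus we only ever need the concentration of a weighted sum of
independent uniform variables, even for the two quadratic embeddings.

Sec.~\ref{sec:main} recalls the setting and states the three results.
Sec.~\ref{sec:discussion} compares the argument with earlier ones and says what
it borrows from them. The proofs occupy
Secs.~\ref{sec:proof1}--\ref{sec:proof3}. The only result they quote is
Hoeffding's inequality.

\paragraph*{Conventions:} Vectors and matrices are in bold, $\bs 1$ is the
all-ones vector, and $\|\cdot\|_p$ is the $\ell_p$-norm. On the measurement
space $\bb R^m$ we also use the \emph{averaged} norms and scalar product
\[
\textstyle
\nrm{\bs u}{p}:=\big(\frac1m\sum_i|u_i|^p\big)^{1/p},\qquad
\scp{\bs u}{\bs v}:=\frac1m\sum_i u_iv_i,
\]
so that $\nrm{\bs u}{1}\leq\nrm{\bs u}{2}$. Scalar functions, the absolute
value, the maximum $\vee$, the minimum $\wedge$ and inequalities all act on
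vectors componentwise. The notation $\bs\xi\sim\cl U^m([0,\delta])$ means that
$\bs\xi$ has $m$ independent entries, each uniform on $[0,\delta]$.

\section{Main Results}
\label{sec:main}

Throughout, we fix $\cl K\subset\bb R^n$, a resolution $\delta>0$ and two
distortions $\epslin,\epsilon\in(0,1)$. For $p,q\geq1$, a matrix
$\bs\Phi\in\bb R^{m\times n}$ has the
$(\ell_p,\ell_q)$-RIP$(\cl K-\cl K,\epslin)$ if
\begin{equation}
\label{eq:rip}
(1-\epslin)\|\bs z\|_q^p\ \leq\ \tfrac1m\|\bs\Phi\bs z\|_p^p\ \leq\
(1+\epslin)\|\bs z\|_q^p\qquad\text{for all }\bs z\in\cl K-\cl K.
\end{equation}
The Kolmogorov entropy of $\cl K$ is $\cl H_q(\cl K,\eta):=\log|\cl K_\eta|$,
where the \emph{net} $\cl K_\eta$ is a smallest subset of $\cl K$ that comes
within $\ell_q$-distance $\eta$ of every point of $\cl K$. The quantizer and
the quantized map are
\begin{equation}
\label{eq:map}
\cl Q(t):=\delta\big(\lfloor t/\delta\rfloor+\tfrac12\big),\qquad
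\Amap(\bs x):=\cl Q(\bs\Phi\bs x+\bs\xi),\qquad
\bs\xi\sim\cl U^m([0,\delta]).
\end{equation}
The matrix is fixed, and all probabilities refer to the dither.

\begin{definition}[Quantized RIP \cite{JC}]
Let $\cl D$ be a pre-metric that is homogeneous of degree~$k$. Let
$\rho(\epsilon,s)\geq 0$ be continuous, with $\rho(0,0)=0$ and
$\rho(\epsilon,s)=o(s^k)$ as $s\to\infty$. A map $\Amap$ has the
$(\cl D,\ell_q)$-QRIP$(\cl K,\epslin,\rho)$ if
\[
\big|\cl D(\Amap(\bs x),\Amap(\bs x'))-s^k\big|\ \leq\
\epslin s^k+\rho(\epsilon,s)
\qquad\text{for all }\bs x,\bs x'\in\cl K,\text{ where }s=\|\bs x-\bs x'\|_q.
\]
\end{definition}

The three statements below are Propositions 1--3 of~\cite{JC}, with numerical
values in place of the unspecified constants. We have not optimized these
values. The first statement is the central one.

\begin{proposition}[$\ell_1$-embedding]
\label{prop:one}
Let $q\geq1$. Suppose that $\bs\Phi$ has the
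$(\ell_1,\ell_q)$-RIP$(\cl K-\cl K,\epslin)$ and that
$m\geq2\epsilon^{-2}\,\cl H_q(\cl K,\delta\epsilon^2)$. Then, with probability
at least $1-4e^{-\epsilon^2m}$, all $\bs x,\bs x'\in\cl K$ satisfy
\[
\big|\tfrac1m\|\Amap(\bs x)-\Amap(\bs x')\|_1-\|\bs x-\bs x'\|_q\big|
\ \leq\ \epslin\|\bs x-\bs x'\|_q+14\,\delta\epsilon.
\]
\end{proposition}

This is the QRIP for the averaged $\ell_1$-distance, with
$\rho=14\delta\epsilon$. It is proved in Sec.~\ref{sec:proof1} by summing
\eqref{eq:identity} and \eqref{eq:shift} over the measurements. The RIP
ensures that the proximity required in \eqref{eq:shift} fails for at most
$4\epsilon m$ of them.

\begin{proposition}[$\ell_2$-embedding]
\label{prop:two}
Suppose that $\bs\Phi$ has the $(\ell_2,\ell_2)$-RIP$(\cl K-\cl K,\epslin)$ and
that $m\geq2\epsilon^{-2}\,\cl H_2(\cl K,\delta\epsilon^{3/2})$. Then, with
probability at least $1-4e^{-\epsilon^2m}$, all $\bs x,\bs x'\in\cl K$ satisfy
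\[
\big|\tfrac1m\|\Amap(\bs x)-\Amap(\bs x')\|_2^2-\|\bs x-\bs x'\|_2^2\big|
\ \leq\ \epslin\|\bs x-\bs x'\|_2^2+3\,\delta\|\bs x-\bs x'\|_2
+14\,\delta^2\epsilon.
\]
\end{proposition}

This is the QRIP for the averaged squared $\ell_2$-distance, with
$\rho=3\delta s+14\delta^2\epsilon$. Sec.~\ref{sec:proof2} derives it
deterministically from the estimate behind Prop.~\ref{prop:one}.

\paragraph{Bi-dithered quantized maps:} The term $3\delta s$ does not vanish
with $\epsilon$. To remove it, \cite{JC} quantizes each measurement twice. Take
independent $\bs\xi_1,\bs\xi_2\sim\cl U^m([0,\delta])$, set
$\Amap_j(\bs x):=\cl Q(\bs\Phi\bs x+\bs\xi_j)$, and let $\bar\Amap(\bs x)$ be
the $m\times2$ matrix with columns $\Amap_1(\bs x)$ and $\Amap_2(\bs x)$. Such
matrices are compared through $\|\bs B\|_{1,\circ}:=\sum_i|B_{i1}B_{i2}|$.

\begin{proposition}[Bi-dithered embedding]
\label{prop:three}
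Suppose that $\bs\Phi$ has the $(\ell_2,\ell_2)$-RIP$(\cl K-\cl K,\epslin)$ and
that $m\geq2\epsilon^{-2}\,\cl H_2(\cl K,\delta\epsilon^{2})$. Then, with
probability at least $1-12e^{-\epsilon^2m}$, all $\bs x,\bs x'\in\cl K$ satisfy
\[
\big|\tfrac1m\|\bar\Amap(\bs x)-\bar\Amap(\bs x')\|_{1,\circ}
-\|\bs x-\bs x'\|_2^2\big|
\ \leq\ (\epslin+15\epsilon)\|\bs x-\bs x'\|_2^2+120\,\delta^2\epsilon.
\]
\end{proposition}

This is the QRIP for $\frac1m\|\cdot\|_{1,\circ}$, with multiplicative
distortion $\epslin+15\epsilon$ and $\rho=120\delta^2\epsilon$. The idea of the
proof in Sec.~\ref{sec:proof3} is that, once $\bs\xi_1$ is frozen, the first
column acts as a vector of weights for the second. A weighted form of the
$\ell_1$ estimate is therefore enough.

\section{Portability and Discussion}
\label{sec:discussion}

\subsection{Portability of the argument}

The hypotheses on $\bs\Phi$ and $\cl K$, the covering radii, and the orders of
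the distortions and failure probabilities are those of~\cite{JC}. The
propositions thus apply to the same matrix constructions, including the fast
ones listed in \cite[Sec.~3]{JC}.

The three covering radii all come from one use of Markov's inequality. Under
the $(\ell_p,\ell_q)$-RIP, replacing a vector by its neighbor in $\cl K_\eta$
moves a fraction at most $2(\eta/(\delta\epsilon))^p$ of its measurements by
more than $\delta\epsilon$. Props.~\ref{prop:one} and~\ref{prop:two} need this
fraction to be $O(\epsilon)$, which gives $\eta=\delta\epsilon^{1+1/p}$.
Prop.~\ref{prop:three} needs its square root to be $O(\epsilon)$, which gives
$\eta=\delta\epsilon^2$.

The argument depends on the monotonicity of $\cl Q$. It does not cover periodic
quantizers, for which we refer to~\cite{SJ}.

\subsection{Connections with earlier proofs}

\paragraph{(a) Softened distances:} These were introduced for the sign
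quantizer by Plan and Vershynin~\cite{PV} and adapted to $\cl Q$
in~\cite{J17}. They underlie the proofs in~\cite{JC} and the variant of
Prop.~\ref{prop:one} in \cite[Lemma~2]{CXJ}. In~\cite{JC}, each proposition has
its own softened distance, with a continuity lemma and a concentration lemma.
In total there are nine lemmas, together with three estimates imported
from~\cite{J17}. Here, \eqref{eq:identity} reduces the problem to a function of
one variable whose dithered mean is exactly zero at every point. There is no
bias to estimate, and no square or product has to be shown to concentrate.

We keep two ideas from this line of work. One is to set aside the few
coordinates that move a lot between a vector and its neighbor in the net. The
other is to allow a margin on the remaining coordinates: the shift in
\eqref{eq:shift} plays, for one variable, the role of the softening parameter.
Bounding a monotone function by its values at fixed points is also the
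classical step in the proof of the Glivenko--Cantelli theorem
\cite[Thm.~19.1]{vdV}, and it is a standard fact that dithering centers the
noise~\cite{GS}.

\paragraph{(b) Counting measurements near a threshold:} The simplest earlier
argument we know for a result of this type is that of Dirksen, Mendelson and
Stollenwerk \cite[Thm.~2.1]{DMS} for the dithered sign quantizer. See also
\cite{DS}, which includes a two-dither construction. That argument computes the
mean of the quantized distance and applies Hoeffding's inequality to the pairs
of the net. It then bounds the number of measurements near a threshold by a
Chernoff bound and a further union bound, in order to compare each quantized
vector with its quantized neighbor. For the uniform quantizer, Xu and Jacques
\cite[Sec.~6.1]{XJ} use a similar count to control scalar products with the
quantization error, an approach extended in~\cite{CLDN}.

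Our estimate \eqref{eq:noise} is of the same kind as \cite[Prop.~6.3]{XJ}, but
\eqref{eq:shift} yields it without any such count. The deviation on the net and
the effect of the discontinuities are handled by one and the same tail bound.
The identity \eqref{eq:identity} then converts this linear estimate into a
statement on distances. We have not seen this reduction in the literature, nor
the derivations of Props.~\ref{prop:two} and~\ref{prop:three} from the $\ell_1$
estimate.

\section{Proof of Proposition~\ref{prop:one}}
\label{sec:proof1}

Dividing $\cl K$ and the dithers by $\delta$ preserves \eqref{eq:rip}, and
$\cl H_q(\cl K/\delta,\eta)=\cl H_q(\cl K,\delta\eta)$. By homogeneity of the
three statements, \emph{we assume from now on that $\delta=1$}.

The noise $\psi(t)=\cl Q(t)-t=\frac12-(t-\lfloor t\rfloor)$ is then
$1$-periodic, has mean zero over a period, and satisfies $|\psi|\leq\frac12$.
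So for any fixed $\bs c\in\bb R^m$, the entries of $\psi(\bs c+\bs\xi)$ are
independent, centered, and lie in $[-\frac12,\frac12]$. For such variables,
Hoeffding's inequality \cite[Thm.~2]{H} states that, for any fixed
$\bs w\in\bb R^m$,
\begin{equation}
\label{eq:hoeffding}
\bb P\big[\scp{\bs w}{\psi(\bs c+\bs\xi)}>\epsilon\nrm{\bs w}{2}\big]
\ \leq\ e^{-2\epsilon^2m}.
\end{equation}

Let us check the two relations of the introduction. If $a\geq a'$, then
$\cl Q(a)\geq\cl Q(a')$ and the absolute values in \eqref{eq:identity} can be
dropped, which proves it. If $|u-v|\leq\epsilon$, then
$\cl Q(v-\epsilon)\leq\cl Q(u)\leq\cl Q(v+\epsilon)$, and subtracting $u$ gives
\eqref{eq:shift}.

By \eqref{eq:identity}, the vector of errors on the coordinate distances
between $\bs a,\bs a'\in\bb R^m$ is
\begin{equation}
\label{eq:error}
\begin{split}
\bs E(\bs a,\bs a')
&:=|\cl Q(\bs a+\bs\xi)-\cl Q(\bs a'+\bs\xi)|-|\bs a-\bs a'|\\
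&\phantom{:}=\psi\big((\bs a\vee\bs a')+\bs\xi\big)
-\psi\big((\bs a\wedge\bs a')+\bs\xi\big).
\end{split}
\end{equation}
In particular, $|\bs E(\bs a,\bs a')|\leq\bs 1$. The next lemma controls this
vector near a fixed pair. Until Sec.~\ref{sec:proof3}, only the weight
$\bs w=\bs 1$ is needed.

\begin{lemma}
\label{lem:key}
Fix $\bs a_0,\bs a_0'\in\bb R^m$ and $\bs w\in[0,\infty)^m$. With probability
at least $1-4e^{-2\epsilon^2m}$, simultaneously for all
$\bs a,\bs a'\in\bb R^m$,
\begin{equation}
\label{eq:key}
|\scp{\bs w}{\bs E(\bs a,\bs a')}|\ \leq\
6\epsilon\nrm{\bs w}{2}+2\scp{\bs w}{\bs\chi},
\end{equation}
where $\bs\chi\in\{0,1\}^m$ indicates the coordinates at which
$|\bs a-\bs a_0|$ or $|\bs a'-\bs a_0'|$ exceeds $\epsilon$.
\end{lemma}

\begin{proof}
Put $\bs u=(\bs a\vee\bs a')+\bs\xi$ and
$\bs v=(\bs a_0\vee\bs a_0')+\bs\xi$. If $\chi_i=0$, then
$|u_i-v_i|\leq\epsilon$ and \eqref{eq:shift} applies. If $\chi_i=1$, we use
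that two values of $\psi$ differ by at most $1$. In both cases,
\[
\psi(v_i-\epsilon)-2\epsilon-\chi_i\ \leq\ \psi(u_i)\ \leq\
\psi(v_i+\epsilon)+2\epsilon+\chi_i.
\]
By \eqref{eq:hoeffding} with weights $\pm\bs w$, both inequalities
$\pm\scp{\bs w}{\psi(\bs v\pm\epsilon\bs 1)}\leq\epsilon\nrm{\bs w}{2}$ hold
outside an event of probability at most $2e^{-2\epsilon^2m}$. This event does
not depend on $(\bs a,\bs a')$. Outside it, multiplying the last display by
$w_i\geq0$ and averaging over $i$ gives
\begin{equation}
\label{eq:noise}
|\scp{\bs w}{\psi(\bs u)}|\ \leq\ 3\epsilon\nrm{\bs w}{2}+\scp{\bs w}{\bs\chi}.
\end{equation}
The same argument applies with $\wedge$ in place of $\vee$, and
\eqref{eq:error} concludes the proof.
\end{proof}

A union bound extends this to the whole set.

\begin{corollary}
\label{cor:l1}
Suppose that $\bs\Phi$ has the $(\ell_p,\ell_q)$-RIP$(\cl K-\cl K,\epslin)$,
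that $0<\eta\leq\epsilon^{1+1/p}$, and that
$m\geq2\epsilon^{-2}\,\cl H_q(\cl K,\eta)$. Then, with probability at least
$1-4e^{-\epsilon^2m}$,
\begin{equation}
\label{eq:l1}
\big|\nrm{\Amap(\bs x)-\Amap(\bs x')}{1}-\nrm{\bs\Phi(\bs x-\bs x')}{1}\big|
\ \leq\ 14\epsilon\qquad\text{for all }\bs x,\bs x'\in\cl K.
\end{equation}
\end{corollary}

\begin{proof}
Since $|\cl K_\eta|^2\leq e^{\epsilon^2m}$, with the stated probability the
conclusion of Lemma~\ref{lem:key} holds with $\bs w=\bs 1$ for all
$\bs a_0,\bs a_0'\in\bs\Phi\cl K_\eta$. Given $\bs x,\bs x'\in\cl K$, let
$\bs x_0,\bs x_0'$ be nearest points in $\cl K_\eta$, and let
$\bs a,\bs a',\bs a_0,\bs a_0'$ be the images of these four vectors under
$\bs\Phi$. By Markov's inequality and \eqref{eq:rip},
\begin{equation}
\label{eq:markov}
\nrm{\bs\chi}{1}\ \leq\
\epsilon^{-p}\big(\nrm{\bs\Phi(\bs x-\bs x_0)}{p}^p
+\nrm{\bs\Phi(\bs x'-\bs x_0')}{p}^p\big)\ \leq\ 4(\eta/\epsilon)^p,
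\end{equation}
which is at most $4\epsilon$. The left side of \eqref{eq:l1} equals
$|\scp{\bs 1}{\bs E(\bs a,\bs a')}|$, so \eqref{eq:key} bounds it by
$6\epsilon+8\epsilon$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:one}]
Take $p=1$ and $\eta=\epsilon^2$ in Cor.~\ref{cor:l1}, and combine
\eqref{eq:l1} with \eqref{eq:rip} for $\bs z=\bs x-\bs x'$.
\end{proof}

\section{Proof of Proposition~\ref{prop:two}}
\label{sec:proof2}

Take $p=q=2$ and $\eta=\epsilon^{3/2}$ in Cor.~\ref{cor:l1}, and assume that
\eqref{eq:l1} holds. For $\bs x,\bs x'\in\cl K$, write
$\bs D=|\Amap(\bs x)-\Amap(\bs x')|$ and $\bs d=|\bs\Phi(\bs x-\bs x')|$. As
$|D_i-d_i|\leq1$, we have $|D_i^2-d_i^2|\leq D_i+d_i$. Hence, by \eqref{eq:l1},
\[
\big|\nrm{\bs D}{2}^2-\nrm{\bs d}{2}^2\big|
\ \leq\ \nrm{\bs D}{1}+\nrm{\bs d}{1}
\ \leq\ 2\nrm{\bs d}{2}+14\epsilon.
\]
By \eqref{eq:rip}, $\nrm{\bs d}{2}^2$ is within $\epslin\|\bs x-\bs x'\|_2^2$
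of $\|\bs x-\bs x'\|_2^2$. In particular
$2\nrm{\bs d}{2}\leq3\|\bs x-\bs x'\|_2$, and the result follows.\qed

\section{Proof of Proposition~\ref{prop:three}}
\label{sec:proof3}

Let $p=q=2$ and $\eta=\epsilon^2$. For $\bs x,\bs x'\in\cl K$ and
$j\in\{1,2\}$, write
\[
s=\|\bs x-\bs x'\|_2,\qquad \bs d=|\bs\Phi(\bs x-\bs x')|,\qquad
\bs D_j=|\Amap_j(\bs x)-\Amap_j(\bs x')|,\qquad \bs E_j=\bs D_j-\bs d.
\]
Thus $\bs E_j$ is the error vector \eqref{eq:error} of the pair
$(\bs\Phi\bs x,\bs\Phi\bs x')$ for the dither $\bs\xi_j$. We must bound
\begin{equation}
\label{eq:split}
\Delta:=\tfrac1m\|\bar\Amap(\bs x)-\bar\Amap(\bs x')\|_{1,\circ}
-\nrm{\bs d}{2}^2
=\scp{\bs D_1}{\bs D_2}-\scp{\bs d}{\bs d}
=\scp{\bs d}{\bs E_1}+\scp{\bs D_1}{\bs E_2}.
\end{equation}
Both terms have the form \eqref{eq:key}, except that the weights $\bs d$ and
$\bs D_1$ vary with $(\bs x,\bs x')$. We replace them by their values $\bs d^0$
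and $\bs D_1^0$ at a pair $(\bs x_0,\bs x_0')$ of the net.

For each of the at most $e^{\epsilon^2m}$ pairs of the net, apply
Lemma~\ref{lem:key} twice at $(\bs\Phi\bs x_0,\bs\Phi\bs x_0')$: to the dither
$\bs\xi_1$ with weight $\bs d^0$, and to the dither $\bs\xi_2$ with weight
$\bs D_1^0$. The second application is conditional on $\bs\xi_1$, which
determines $\bs D_1^0$ and is independent of $\bs\xi_2$. Apply also
Cor.~\ref{cor:l1} to $\Amap_1$, noting that $\eta\leq\epsilon^{3/2}$. All these
conclusions hold together with probability at least $1-12e^{-\epsilon^2m}$, and
we assume that they do.

Now take any $\bs x,\bs x'\in\cl K$, with nearest net points
$\bs x_0,\bs x_0'$. By \eqref{eq:markov},
$\nrm{\bs\chi}{2}=\nrm{\bs\chi}{1}^{1/2}\leq2\epsilon$. By the Cauchy--Schwarz
inequality, the right side of \eqref{eq:key} is then at most
$10\epsilon\nrm{\bs w}{2}$. Since $\bs D_1^0\leq\bs d^0+\bs 1$, we get
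\begin{equation}
\label{eq:frozen}
|\scp{\bs d^0}{\bs E_1}|+|\scp{\bs D_1^0}{\bs E_2}|
\ \leq\ 10\epsilon\,\big(2\nrm{\bs d^0}{2}+1\big).
\end{equation}
The weights are close to their replacements. Indeed, the triangle inequality,
\eqref{eq:rip} and \eqref{eq:l1} give
\begin{align*}
\nrm{\bs d-\bs d^0}{2}&\leq\nrm{\bs\Phi(\bs x-\bs x_0)}{2}
+\nrm{\bs\Phi(\bs x'-\bs x_0')}{2}\ \leq\ 2\sqrt2\,\eta\ \leq\ 3\epsilon,\\
\nrm{\bs D_1-\bs D_1^0}{1}&\leq\nrm{\Amap_1(\bs x)-\Amap_1(\bs x_0)}{1}
+\nrm{\Amap_1(\bs x')-\Amap_1(\bs x_0')}{1}\ \leq\ 3\epsilon+28\epsilon.
\end{align*}
As $|\bs E_j|\leq\bs 1$, replacing the weights in \eqref{eq:split} costs at
most $34\epsilon$. Moreover,
$\nrm{\bs d^0}{2}\leq\nrm{\bs d}{2}+3\leq\frac32s+3$. With \eqref{eq:frozen}
and $2s\leq s^2+1$, this yields
\[
|\Delta|\ \leq\ 10\epsilon\,(3s+7)+34\epsilon\ \leq\ 15\epsilon s^2+120\epsilon.
\]
Finally, $|\nrm{\bs d}{2}^2-s^2|\leq\epslin s^2$ by \eqref{eq:rip}, which
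completes the proof.\qed

\end{document}
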